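\documentclass[10pt]{amsart}
\usepackage{amssymb,times,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Jac}{\mathtt{J}}
\newcommand{\Mst}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\brick}{\mathsf{brick}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
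\newtheorem{remark}[lemma]{Remark}

\title{Simple multicurves and stable representations of dimer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli spaces of stable representations of the Jacobi algebra of a dimer model, for
all stability conditions and all nonconstant dimension vectors. We stratify these spaces by means
of curves on the mirror surface. We show that the strata are smooth, that the moduli spaces are
generically reduced, and that the irreducible components come from the curves without
intersections. In particular every moduli space of compactly supported stable sheaves of positive
dimension on a projective crepant resolution of a toric Gorenstein threefold singularity is
generically reduced, so Murphy's law fails for these spaces.

For a consistent dimer on a torus and a dimension vector outside the kernel of the Euler form we
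also show that the strata are irreducible. A rigid stable representation gives a simple closed
curve and is determined by it.
\end{abstract}

\maketitle

\section{Introduction}

A dimer model gives rise to two geometric objects. The first is its Jacobi algebra, which for a
consistent dimer on a torus is derived equivalent to a toric Calabi-Yau threefold. The second is a
punctured surface, its mirror. Mirror symmetry relates curves on this surface to matrix
factorizations over the Jacobi algebra \cite{BocklandtMirror}. In \cite{BocklandtStrebel} Bocklandt
used this to compare two ways of making moduli spaces. He showed that the stable representations
with dimension vector $(1,\dots,1)$ lead to disjoint simple closed curves on the mirror, which are
the closed trajectories of a Strebel differential.

For that dimension vector the moduli space is toric. The other dimension vectors are the ones that
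describe sheaves on curves and surfaces in the threefold, and their moduli spaces are much harder to
understand. The algebra is usually wild, and the moduli spaces are critical loci that can be singular
and reducible. General experience suggests that they are as bad as possible. Moduli of stable sheaves
satisfy Murphy's law \cite{Vakil}. Even on toric Calabi-Yau threefolds, spaces of stable pairs can be
nonreduced \cite{PT} and the Behrend function of the Hilbert scheme of points is not constant
\cite{JKS}.

In this paper we will show that the mirror surface controls all these moduli spaces. We restrict a
representation to each face of the dimer and call the list of isomorphism classes its \emph{type}.
A type $\tau$ amounts to a collection $\gamma(\tau)$ of oriented closed curves on the mirror and a
nonnegative integer for each arrow. It is \emph{simple} if the curves can be drawn without
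intersections or self-intersections.

\begin{maintheorem}
Let $Q$ be a dimer on a surface of any genus, $\alpha$ a nonconstant dimension vector and $\Mst$ the
moduli scheme of $\theta$-stable representations of dimension $\alpha$, for any $\theta$. Let
$\Mst_\tau\subset\Mst$ be the locus of representations of type $\tau$.
\begin{enumerate}
\item Each $\Mst_\tau$ is smooth, and its dimension is given by an explicit formula in $\tau$.
\item $\Mst$ is generically reduced. Its irreducible components are the closures of the connected
components of the $\Mst_\tau$ with $\tau$ simple.
\item If $Q$ is consistent on a torus and $\alpha$ is not in the kernel of the Euler form, then each
nonempty $\Mst_\tau$ is irreducible. Hence the irreducible components of $\Mst$ are in bijection
with the simple types that occur.
\item If the genus is positive, a rigid $\theta$-stable representation with nonconstant dimension
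vector gives a single simple closed curve. Among such representations it is determined up to
isomorphism by this oriented curve.
\end{enumerate}
\end{maintheorem}

Part (2) extends the link between stability and Strebel differentials to higher rank: the general
representation in each component gives a union of closed trajectories. It also implies that moduli
of compactly supported stable sheaves of positive dimension on toric Calabi-Yau threefolds have no
generically nonreduced components. Part (4) is an analogue of the relation between rigid stable
objects and saddle connections in Bridgeland-Smith \cite{BS}. We do not decide whether $\Mst$ can
have embedded components, and we give no criterion for a type to occur for a given $\theta$.

The closest earlier result is due to Gei\ss, Labardini-Fragoso and Schr\"oer \cite{GLFS}. They
proved generic reducedness for module schemes of gentle algebras without loops and, in the case of
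triangulated surfaces, matched a class of components with laminations. Those algebras are tame, and
their modules are themselves curves. Here one curve can account for a family of modules of large
dimension. A similar picture is known for sheaves on a Poisson surface, where fixing the restriction
to the anticanonical curve cuts out smooth symplectic leaves (Bottacin \cite{Bottacin}, Rains
\cite{Rains}). The curve on the mirror plays the role of this restriction.

The main step is to cut the dimer into its faces and to allow arbitrary gluings along the arrows.
The scheme of all gluings can be analysed with curves. The representations of the Jacobi algebra are
the gluings without monodromy around the vertices, and at a stable representation this condition
turns out not to change the singularity. The argument is direct and does not use the mirror
equivalence.

Section \ref{sectiondimers} recalls dimers and their moduli spaces. Section \ref{sectioncurves}
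attaches curves to representations, and section \ref{sectionglue} determines the components of the
scheme of gluings. The theorem is proved in section \ref{sectionmoduli} and applied to sheaves in
section \ref{sectionsheaves}. Section \ref{sectionexample} contains an example with three components.

\section{Dimers}\label{sectiondimers}

\subsection{Definition}
We work over $\C$. A \emph{dimer} $Q$ is a finite quiver embedded in a compact connected oriented
surface $S$, such that the complement is a union of discs bounded by oriented cycles of length at
least $3$. We write $Q_0,Q_1,Q_2$ for the vertices, arrows and faces, and $h(a),t(a)$ for the head
and tail of an arrow. Each arrow $a$ lies in one anticlockwise face $a^+$ and one clockwise face
$a^-$; these faces are called positive and negative. We treat a face with $k$ sides as an abstract
polygon with $k$ distinct \emph{corners}, even if several corners lie at the same vertex.

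Let $r_a^\pm$ be the path from $h(a)$ to $t(a)$ along the other sides of $a^\pm$. The \emph{Jacobi
algebra} is
\[
\Jac=\C Q/\langle r_a^+-r_a^-\mid a\in Q_1\rangle .
\]
All face cycles starting at a given vertex are equal in $\Jac$. The sum of one such cycle for each
vertex is a central element $\ell$.

\subsection{The mirror surface}
Take a polygon for each face and remove its corners. Glue the side $a$ of $a^+$ to the side $a$ of
$a^-$ by a map that \emph{reverses} the direction of the arrow. The result is the punctured mirror
surface $\Sigma$ of \cite{BocklandtMirror,BocklandtStrebel}. It is oriented and has Euler
characteristic $\#Q_2-\#Q_1<0$. Its universal cover is a tree of polygons.

\subsection{Representations}
For a dimension vector $\alpha$ let $\rep(\alpha)$ be the affine scheme of representations of $\Jac$
on the spaces $E_v=\C^{\alpha_v}$. The group $\GL_\alpha=\prod_v\GL(E_v)$ acts on it. A
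representation is a \emph{brick} if all its endomorphisms are scalars, and it is \emph{rigid} if
$\Ext^1(\rho,\rho)=0$. The bricks form an open subscheme $\brick(\alpha)$.

Let $\theta\in\Z^{Q_0}$ with $\theta\cdot\alpha=0$. A representation is \emph{$\theta$-stable} if
$\theta\cdot\beta>0$ for the dimension vector $\beta$ of each proper nonzero subrepresentation, and
\emph{semistable} if $\theta\cdot\beta\ge0$. The stable representations form an open subscheme of
$\brick(\alpha)$. It is a principal $\GL_\alpha/\C^*$-bundle over the moduli scheme
$\Mst=\Mst_\theta(\alpha)$ \cite{King}. A scheme is \emph{generically reduced} if it is reduced, or
equivalently smooth, on a dense open subset.

We call $\alpha$ \emph{nonconstant} if it is not a multiple of $(1,\dots,1)$. As $Q$ is connected,
this means that $\alpha_{h(a)}\ne\alpha_{t(a)}$ for some arrow $a$.

\begin{lemma}\label{ellzero}
If $\alpha$ is nonconstant then $\ell$ acts as zero on the universal family over the scheme
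$\brick(\alpha)$.
\end{lemma}
\begin{proof}
Let $A$ be the local ring at a brick. Taking commutators with the arrows gives a map of free
$A$-modules from $(\bigoplus_v\End(E_v)\otimes A)/A\cdot1$ to
$\bigoplus_a\Hom(E_{t(a)},E_{h(a)})\otimes A$. It is injective modulo the maximal ideal, and hence
injective. So $\ell$ acts by a scalar $\lambda\in A$. For each arrow we have
\[
\lambda\,\alpha_{h(a)}=\tr\rho(a)\rho(r_a^+)=\tr\rho(r_a^+)\rho(a)=\lambda\,\alpha_{t(a)},
\]
and therefore $\lambda=0$.
\end{proof}

\subsection{Consistency}
Consistency is only needed for part (3) of the theorem and for the application to sheaves. We use
the following known facts.

\begin{theorem}[\cite{Broomhead,Davison,MR}, see \cite{BocklandtABC}]\label{consistent}
Let $Q$ be a consistent dimer on a torus. Then $\Jac$ has a grading in which all arrows have
positive degree, and it is a finitely generated module over its center. The simple module $S_v$ at a
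vertex $v$ has a projective resolution
\[
0\to\Jac v\to\bigoplus_{h(a)=v}\Jac\,t(a)\to\bigoplus_{t(a)=v}\Jac\,h(a)\to\Jac v\to S_v\to0 .
\]
\end{theorem}

So for $\rho$ of dimension $\alpha$ the Euler form is
\[
\sum_i(-1)^i\dim\Ext^i(S_v,\rho)=\sum_{h(a)=v}\alpha_{t(a)}-\sum_{t(a)=v}\alpha_{h(a)} .
\]
We say that $\alpha$ is \emph{central} if this number is zero for all $v$. Constant vectors are
central.

\begin{lemma}\label{nilpotent}
If $Q$ is consistent on a torus and $\alpha$ is not central, then every brick of dimension $\alpha$
is nilpotent.
\end{lemma}
\begin{proof}
The center $Z$ acts on a brick $\rho$ by a character. Some $\Ext^i(S_v,\rho)$ is nonzero, so this is
also the character by which $Z$ acts on $S_v$. Hence $\rho$ is a module over the finite-dimensional
graded algebra $\Jac/Z_{>0}\Jac$, in which all long paths are zero.
\end{proof}

\section{Chords and curves}\label{sectioncurves}

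\subsection{Face modules}
Let $c$ be a face with sides $a_i$, $i\in\Z/k\Z$, where $a_i$ runs from corner $i-1$ to corner $i$. A
\emph{face module} is a representation of this cyclic quiver in which all paths of length $k$ are
zero. These are the modules over a self-injective Nakayama algebra.

For integers $i<j\le i+k$ let $[i,j)$ be the uniserial module with basis $b_i,\dots,b_{j-1}$, where
$b_m$ sits at corner $m$ and is mapped to $b_{m+1}$. Up to shifting $(i,j)$ by multiples of $k$,
these are all the indecomposables. The modules $[i,i+k)$ are projective and injective. The others are
called \emph{chords}. We draw the chord $[i,j)$ as an arc in the polygon with its \emph{head end} on
$a_i$ and its \emph{tail end} on $a_j$. Head and tail are the two \emph{kinds} of ends.

For a face module $X$ and a side $a$, let $x_a$ be the action of $a$ and $y_a$ the action of the path
along the other sides. The spaces at the two corners of $a$ form a $\Z/2\Z$-graded complex
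\[
V_a(X)=\bigl(X_{t(a)}\oplus X_{h(a)},\ \partial=x_a+y_a\bigr)
\]
with homology $H_a(X)$. If $X$ is a chord with an end on $a$, then $V_a(X)$ is one-dimensional. It
sits at the head of $a$ for a head end and at the tail of $a$ for a tail end. For all other
indecomposables $V_a(X)$ is acyclic. So a decomposition of $X$ gives a splitting
$V_a(X)=H_a\oplus K_a$, where $K_a$ is acyclic and $H_a$ has the ends on $a$ as a basis.

A self-extension of $X$ gives a first-order deformation of $\partial$, and hence an odd endomorphism
of $H_a(X)$. In the same way a class in $\Ext^1(X,X')$ induces an odd map $H_a(X)\to H_a(X')$.

If $p$ is an end on the side $a_i$ and the other end of the chord is on $a_{i+n}$ with $0<n<k$, we
put $f(p)=n$. Two chords \emph{interlace} if their ends lie on four different sides and alternate
around the polygon.

\begin{lemma}\label{chords}
Let $s,s'$ be chords in the same face.
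\begin{enumerate}
\item Suppose they have ends $p,p'$ of the same kind on a common side, with $f(p)\ge f(p')$. Then
there is a morphism $s\to s'$ that maps $p$ to $p'$. It is the identity if $f(p)=f(p')$. Up to
scalars, no other morphism between indecomposables is nonzero on homology.
\item The space $\Ext^1(s,s')$ has dimension at most $1$. If the chords interlace, exactly one of
$\Ext^1(s,s')$ and $\Ext^1(s',s)$ is nonzero. If they do not, $\Ext^1(s,s')$ is nonzero if and only if
they have ends $p,p'$ of opposite kinds on a common side with $f(p)\ge f(p')$. In that case there is
a generator that maps $p$ to $p'$ on each such side.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $s=[i,j)$ and $s'=[i',j')$. The value of $f$ is $j-i$ at the head end of $s$ and $k-j+i$ at its
tail end.

A nonzero morphism exists if and only if, after a shift, $i'\le i<j'\le j$. It is then a multiple of
$b_m\mapsto b'_m$. It is nonzero on the head end if and only if $i=i'$, and on the tail end if and
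only if $j=j'$. This gives (1).

The syzygy of $s$ is $[j,i+k)\subset[i,i+k)$. It has a nonzero map to $s'$ if and only if
$i'\le j<j'\le i+k$ after a shift, and this map extends to $[i,i+k)$ if and only if $i'\le i$. So
$\Ext^1(s,s')$ is one-dimensional if
\[
i<i'\le j<j'\le i+k
\]
and zero otherwise. In the generating extension $a_j$ maps $b_{j-1}$ to $b'_j$. If all inequalities
are strict the chords interlace, and for an interlacing pair this happens in exactly one order. If
$i'=j$, then $x_{a_j}$ maps the tail end of $s$ to the head end of $s'$. If $j'=i+k$, then $y_{a_i}$
maps the head end of $s$ to the tail end of $s'$. In both cases the remaining inequalities say that
$f(p)\ge f(p')$.
\end{proof}

\subsection{Types}
\begin{definition}
A \emph{type} $\tau$ of dimension $\alpha$ is a choice of an isomorphism class of face modules $X^c$
for each face $c$, with dimension $\alpha_v$ at each corner at $v$, such that
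$V_a(X^{a^+})\cong V_a(X^{a^-})$ for each arrow $a$.
\end{definition}

There are finitely many types of each dimension. A representation of $\Jac$ on which $\ell$ is zero
restricts to a face module on each face, so it has a type. For such a representation the two
complexes at $a$ are equal, and we denote them by $V_a$.

To draw a type we decompose each $X^c$. On each side of each face we totally order the ends of each
kind, such that $f(p)>f(p')$ implies $p\succ p'$. Ends of the same kind with the same value of $f$
belong to copies of one chord. We order these copies in one way at their head ends and in the
opposite way at their tail ends. For each arrow $a$ and each kind, we identify the ends in $a^+$ with
those in $a^-$ by the \emph{order-reversing} bijection. Two identified ends form a \emph{point} on $a$.

Orient the chords from head end to tail end in the positive faces, and the other way in the negative
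faces. They join up to a collection $\gamma(\tau)$ of oriented closed curves on $\Sigma$. Two points
on the same arrow are of the same kind if and only if the curves cross the arrow there in the same
direction.

\begin{definition}
A type $\tau$ is \emph{simple} if $\gamma(\tau)$ is homotopic to a disjoint union of simple closed
curves. Parallel copies are allowed, with either orientation.
\end{definition}

The curves never leave a polygon through the side by which they entered. Therefore their homotopy
classes determine the chords. The projective summands are determined by the numbers $n_a=\rk y_a$. So
a type is determined by $\gamma(\tau)$ and $(n_a)$.

\begin{remark}
The complex $V_a$ is obtained by mapping the matrix factorization $M_a$ of \cite{BocklandtMirror} to
the representation. For $\alpha=(1,\dots,1)$ the chords are the arcs from which the bands in
\cite{BocklandtStrebel} are made, and the projective summands give the contractible curves that are
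discarded there.
\end{remark}

\subsection{Overlaps}
A \emph{pair} is an ordered pair $(p,p')$ of points on the same arrow. Follow the two strands into
one of the adjacent faces. If $f(p)=f(p')$ in that face, they reach the same side and give a new
pair. Otherwise they \emph{separate}: positively if $f(p)>f(p')$ and negatively if $f(p)<f(p')$.

Continuing in both directions we obtain an \emph{overlap}. It is either a cycle of pairs, or a
segment of pairs with a separation at both ends. It is \emph{parallel} if $p$ and $p'$ are of the
same kind and \emph{antiparallel} otherwise. The pairs $(p,p)$ form one \emph{diagonal} cycle for
each curve. Interchanging the two strands changes the signs of the separations. Overlaps play the
same role here as the graph maps of Crawley-Boevey \cite{CB}.

\begin{lemma}\label{overlaps}
\begin{enumerate}
\item A parallel segment has one positive and one negative separation.
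\item No chord lies on both strands of an antiparallel overlap. This includes the chords in which the
strands separate.
\item In a nondiagonal cycle the two strands lie on different curves of $\gamma(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The order of two ends of the same kind is reversed when we cross an arrow, and also when we follow
two copies of a chord through a face. A segment crosses one more arrow than it crosses faces.

(2) Label the positions on each curve by $\frac12\Z$, modulo its length, with integers for points
and the other values for chords. The strands run through positions $u+t$ and $u'-t$, for $t$ in an
interval. Suppose $u+t_1$ and $u'-t_2$ are the same chord. Then the two strands are at the same
position at $t=(t_1+t_2)/2\in\frac12\Z$. But at each $t$ they are either points of opposite kinds, or
chords with ends of opposite kinds on a common side. A chord has at most one end on each side, so
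this is impossible.

(3) The antiparallel case follows from (2). In the parallel case let $T$ map each point to the next
point on its curve, and suppose $p'=T^rp\neq p$. Compare points by their order in the face they
enter. Each step along the overlap reverses the order twice, so $p\succ p'$ implies
$p\succ T^rp\succ T^{2r}p\succ\dots$, and similarly for $p\prec p'$. This is impossible in a finite set.
\end{proof}

\begin{definition}
A \emph{crossing} of $\tau$ is a pair of interlacing chords, or an antiparallel segment with two
positive separations.
\end{definition}

\begin{lemma}\label{simple}
A type is simple if and only if it has no crossings.
\end{lemma}
\begin{proof}
By lemma \ref{overlaps}(3) no curve of $\gamma(\tau)$ is a proper power. Give $\Sigma$ a hyperbolic
metric with funnel ends. Passing to geodesics, we see that $\tau$ is simple if and only if no two
lifts of the curves to the universal cover have linked endpoints.

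Two lifts that share no side are linked if and only if they pass through a common polygon as
interlacing chords. Two lifts whose overlap is a cycle have the same endpoints. Suppose that the
overlap is a segment. For the strands to be disjoint at a separation, the end with the larger $f$
must be closer to the tail of the side. Being closer to the tail is reversed when disjoint strands
cross an arrow, and also when they cross a face together. So the lifts are linked if and only if the
two separations have the same sign. By lemma \ref{overlaps}(1) the segment is then antiparallel, and
after interchanging the strands if needed both signs are positive.
\end{proof}

\section{Gluing face modules}\label{sectionglue}

\subsection{The scheme of gluings}
Fix $\alpha$ and put a copy of $E_v$ at each corner at $v$. Let $\cS$ be the affine scheme of all
$\sigma=(X,\phi)$, where $X=(X^c)$ consists of face module structures on these spaces and
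\[
\phi_a=(\phi_a^t,\phi_a^h):V_a(X^{a^+})\to V_a(X^{a^-})
\]
is an isomorphism of complexes for each arrow. The group $G=\prod_{\text{corners}}\GL(E_v)$ acts on
$\cS$ by base change. The representations of $\Jac$ with $\ell=0$ form the closed subscheme where all
$\phi_a=1$.

\begin{remark}
The construction is a linear algebra version of the gluing of the topological Fukaya category from
polygons, as in Dyckerhoff-Kapranov \cite{DK} and Haiden-Katzarkov-Kontsevich \cite{HKK}.
\end{remark}

We can also change the gluings by scalars and homotopies. Let $\cH$ be the smooth variety of all
$u=(\lambda_a,\eta_a)_{a\in Q_1}$, where $\lambda_a\in\C^*$ and $\eta_a$ is an odd endomorphism of
$E_{t(a)}\oplus E_{h(a)}$. Let $o\in\cH$ be the point with all $\lambda_a=1$ and $\eta_a=0$. Given
$\sigma$ and $u$, we have chain maps
\[
u_a=\lambda_a(1+\partial\eta_a+\eta_a\partial):V_a(X^{a^+})\to V_a(X^{a^+}).
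\]
Let $U\subset\cS\times\cH$ be the open subscheme where they are all invertible. On $U$ we put
$\sigma\cdot u=(X,(\phi_au_a))$ and $\sigma\cdot u^{-1}=(X,(\phi_au_a^{-1}))$. The $u_a$ do not depend
on $\phi$, so $(\sigma,u)\mapsto(\sigma\cdot u,u)$ is an automorphism of $U$. Two points of $\cS$ are
\emph{equivalent} if they are related by these operations and the action of $G$.

Let $\cS_\tau\subset\cS$ be the locally closed subset of points of type $\tau$, with its reduced
structure. For $\sigma=(X,\phi)$ let
\[
\cE(\sigma)\subset\bigoplus_c\Ext^1(X^c,X^c)
\]
be the space of all $\xi$ such that, for each $a$, the odd endomorphisms induced on $H_a(X^{a^+})$ and
$H_a(X^{a^-})$ correspond under $\phi_a$.

\begin{lemma}\label{strata}
Each $\cS_\tau$ is smooth and irreducible, of dimension
\[
\dim G-\sum_c\dim\End X^c+\sum_a\dim\End V_a(X^{a^+}).
\]
If $\sigma\in\cS_\tau$ and $\cE(\sigma)=0$, then the scheme $\cS$ coincides with $\cS_\tau$ near $\sigma$.
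\end{lemma}
\begin{proof}
The stratum is a homogeneous bundle over the $G$-orbit of $X$. Its fiber is the space of all $\phi$,
which is open in a vector space. This gives the first statement.

A tangent vector to $\cS$ at $\sigma$ gives first-order deformations of the $X^c$, with isomorphic
deformations of the two complexes at each arrow. Their classes therefore lie in $\cE(\sigma)$. If these
classes vanish, we can subtract a vector tangent to the $G$-orbit and assume that only $\phi$ varies.
So $T_\sigma\cS=T_\sigma\cS_\tau$, and the second statement follows because $\cS_\tau$ is smooth.
\end{proof}

\subsection{Standard points}
Fix a type $\tau$ and decomposed modules $X^c$ as in section \ref{sectioncurves}. Choose a weight
$w_p\in\C^*$ for each point $p$ of $\gamma(\tau)$. The \emph{standard point}
$\sigma(w)=(X,\phi)$ is defined as follows. The map $\phi_a$ preserves the splittings
$H_a\oplus K_a$. On $H_a$ it sends the end $p$ in $a^+$ to $w_p$ times the end $p$ in $a^-$. On $K_a$
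it is any fixed isomorphism.

The \emph{holonomy} of a curve is the product of $w_p$ over its head points and $w_p^{-1}$ over its
tail points. We call $w$ \emph{generic} if the holonomies of the curves of $\gamma(\tau)$ are
multiplicatively independent. Such $w$ are Zariski dense.

Let $I$ be the variety of all tuples of even isomorphisms $H_a(X^{a^+})\to H_a(X^{a^-})$. The group
$\Aut X=\prod_c\Aut X^c$ acts on $I$, and the weights form a torus in $I$.

\begin{proposition}\label{dense}
The points equivalent to a standard point contain a dense open subset of $\cS_\tau$. Every
$\Aut X$-orbit in $I$ has codimension at least the number of curves in $\gamma(\tau)$.
\end{proposition}
\begin{proof}
Let $w$ be generic. The tangent space $T_wI$ has a basis of matrix units $p\mapsto p'$, indexed by the
parallel pairs. By lemma \ref{chords}(1) the tangent space to the orbit is spanned by two sorts of
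vectors. Each passage of a parallel overlap through a face gives a combination, with nonzero
coefficients, of the two pairs that it connects. Each positive separation gives the adjacent pair.

A parallel segment has a positive separation by lemma \ref{overlaps}(1), so these vectors span all its
pairs. On a cycle there are as many vectors as pairs. After a choice of signs, the coefficient of
$(p,p')$ is $1$ for a passage through a positive face and $w_p/w_{p'}$ for a passage through a negative
face. So the vectors are dependent if and only if the two strands have the same holonomy around the
cycle. By lemma \ref{overlaps}(3) and genericity this only happens for the diagonal cycles. On each of
these the vectors span a hyperplane.

It follows that the orbit of $w$ has codimension equal to the number of curves, and that its tangent
space together with the directions of the weights spans $T_wI$. Hence the orbits of the weights cover
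a dense open subset of $I$. The second statement now follows from semicontinuity of orbit dimensions.

For the first, note that a chain map of complexes of vector spaces that is zero on homology is
null-homotopic. So two gluings of $X$ with the same image in $I$ are equivalent, and every point of
$\cS_\tau$ is in the $G$-orbit of a gluing of $X$.
\end{proof}

\begin{lemma}\label{ext}
Each crossing gives a nonzero element of $\cE(\sigma(w))$. If $w$ is generic, these elements span
$\cE(\sigma(w))$.
\end{lemma}
\begin{proof}
By lemma \ref{chords}(2), the space $\bigoplus_c\Ext^1(X^c,X^c)$ has a basis with one element for each
interlacing pair of chords, each passage of an antiparallel overlap through a face, and each positive
separation of an antiparallel overlap.

The interlacing pairs induce zero on homology, so they lie in $\cE(\sigma(w))$. The other elements are
subject to one equation for each antiparallel pair $(p,p')$. It says that the coefficients on the two
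sides of the pair agree up to the factor $w_p/w_{p'}$, where a negative separation has coefficient
zero. On a segment these equations have a one-dimensional space of solutions if both separations are
positive, and only the zero solution otherwise. On a cycle a nonzero solution gives a multiplicative
relation between the holonomies of the two curves. These curves are different by lemma
\ref{overlaps}(3), so there is no such solution for generic $w$.
\end{proof}

Next we show that the deformation given by a crossing is unobstructed.

\begin{lemma}\label{smoothing}
If $\tau$ has a crossing, then every standard point lies in the closure of $\cS\setminus\cS_\tau$.
\end{lemma}
\begin{proof}
Let $\xi=(\xi_c)\in\cE(\sigma(w))$ be the element of a crossing. By lemma \ref{overlaps}(2) we have
$\xi_c\in\Ext^1(A^c,B^c)$, where $A^c$ and $B^c$ are the sums of two disjoint sets of summands of $X^c$.
Choose cocycles for the $\xi_c$, and let $X^c_t$ be the face module obtained by adding $t$ times the
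cocycle to the arrows of $X^c$.

For a side $a$ of $c$, the differential of $V_a(X_t^c)$ is $\partial+t\kappa$. Here $\kappa$ is an odd
chain map from $V_a(A^c)$ to $V_a(B^c)$, extended by zero. Let $\bar\kappa$ be the induced map on $H_a$,
extended by zero on $K_a$. Then $\kappa-\bar\kappa$ is zero on homology, so it equals
$\partial\zeta-\zeta\partial$ for an even map $\zeta:V_a(A^c)\to V_a(B^c)$. The composition of two maps
from $V_a(A^c)$ to $V_a(B^c)$ is zero, and therefore
\[
(1+t\zeta)(\partial+t\kappa)(1-t\zeta)=\partial+t\bar\kappa .
\]
Write $\bar\kappa^\pm,\zeta^\pm$ for these maps in $a^\pm$. Because $\xi\in\cE(\sigma(w))$ and $\phi_a$
preserves the splittings, $\phi_a$ intertwines $\partial+t\bar\kappa^+$ and $\partial+t\bar\kappa^-$. Hence
\[
\phi_{a,t}=(1-t\zeta^-)\,\phi_a\,(1+t\zeta^+)
\]
is an isomorphism $V_a(X_t^{a^+})\to V_a(X_t^{a^-})$, and $(X_t,\phi_t)$ is a curve in $\cS$ through
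$\sigma(w)$. Some $\xi_c$ is nonzero. The middle term of a nonsplit extension of finite-dimensional
modules is not isomorphic to the sum of the outer terms, so $X_t^c\not\cong X^c$ for $t\ne0$.
\end{proof}

\begin{theorem}\label{componentsS}
The scheme $\cS$ is generically reduced. Its irreducible components are the closures of the $\cS_\tau$
with $\tau$ simple.
\end{theorem}
\begin{proof}
There are finitely many strata and they are irreducible, so each component is the closure of a
stratum. If $\tau$ is simple then $\cE(\sigma(w))=0$ for generic $w$, by lemmas \ref{simple} and
\ref{ext}. By lemma \ref{strata} the closure of $\cS_\tau$ is a component, and $\cS$ is smooth at its
general point.

If $\tau$ is not simple, the closure of $\cS\setminus\cS_\tau$ contains the standard points by lemma
\ref{smoothing}. This closure is invariant under equivalence, because the operations act on families
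and preserve types. By proposition \ref{dense} it contains all of $\cS_\tau$, so $\cS_\tau$ is not dense
in a component.
\end{proof}

\section{Moduli spaces}\label{sectionmoduli}

\subsection{A complex for two representations}
Let $\rho,\rho'$ be representations with $\ell=0$, of types $\tau,\tau'$. We mark the data of $\rho'$
with a prime. Consider
\[
C^0=\bigoplus_c\Hom(X^c,X'^c)\xrightarrow{\ d^0\ }
C^1=\bigoplus_a\Hom(V_a,V'_a)\xrightarrow{\ d^1\ }
C^2=\bigoplus_v\Hom(E_v,E'_v).
\]
The first term consists of morphisms of face modules and the second of even chain maps
$g_a=(g_a^t,g_a^h)$. The differentials are
\[
(d^0m)_a=V_a(m^{a^+})-V_a(m^{a^-}),\qquad
(d^1g)_v=\sum_{h(a)=v}g_a^h-\sum_{t(a)=v}g_a^t .
\]
Each corner has one incoming and one outgoing side, so $d^1d^0=0$. The number
\[
\chi(\tau,\tau')=\dim C^0-\dim C^1+\dim C^2
\]
only depends on the types, and it is bilinear in the multiplicities of the summands. We put
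\[
e(\tau)=1-\chi(\tau,\tau)=1-\sum_v\alpha_v^2+\sum_a\dim\End V_a-\sum_c\dim\End X^c .
\]
Let $N\subset C^1$ be the space of null-homotopic maps.

\begin{lemma}\label{complex}
The kernel of $d^0$ is $\Hom(\rho,\rho')$. Under the trace pairing, the annihilator of $d^1(N)$ is
$\Hom(\rho',\rho)$. If $\rho=\rho'$ is a brick with nonconstant dimension vector, then $d^1(N)$ has
codimension one, and together with the $d^1(1_{V_a})$ it spans $C^2$.
\end{lemma}
\begin{proof}
An element of $\ker d^0$ has the same value at all corners at a vertex, and it commutes with the
arrows. This gives the first statement.

Let $\psi_v:E'_v\to E_v$, and let $\eta_1:E_{h(a)}\to E'_{t(a)}$ and $\eta_2:E_{t(a)}\to E'_{h(a)}$ be
the components of a homotopy $\eta$ at $a$. The trace pairing of $\psi$ with
$d^1(\partial'\eta+\eta\partial)$ is
\[
\tr\bigl((\psi_{h(a)}x'_a-x_a\psi_{t(a)})\eta_1\bigr)+\tr\bigl((y_a\psi_{h(a)}-\psi_{t(a)}y'_a)\eta_2\bigr).
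\]
This vanishes for all $a$ and $\eta$ if and only if $\psi$ is a morphism. For a brick the annihilator is
spanned by the identity, which pairs with $d^1(1_{V_a})$ to give $\alpha_{h(a)}-\alpha_{t(a)}$.
\end{proof}

\subsection{The local model}
From now on $\alpha$ is nonconstant. By lemma \ref{ellzero}, $\brick(\alpha)$ is an open subscheme of
$\{\phi=1\}\subset\cS$. Choose a positive corner at each vertex, and let $G'\subset G$ be the product of
the factors at the other corners, so that $G=G'\times\GL_\alpha$.

\begin{theorem}\label{localmodel}
For each brick $\rho$ of dimension $\alpha$, the map
\[
\pi:G'\times\brick(\alpha)\times\cH\dashrightarrow\cS,\qquad(g,\rho_1,u)\mapsto(g\rho_1)\cdot u,
\]
is defined and smooth near $(1,\rho,o)$, of relative dimension $\dim\cH-\dim\GL_\alpha$. It preserves
types.
\end{theorem}
\begin{proof}
Walk around a vertex $v$, starting in the chosen corner and first crossing its incoming side. We
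alternately cross an incoming arrow $a_i$ from a positive to a negative corner, and an outgoing arrow
$a'_i$ from a negative to a positive corner. This defines the monodromy
\[
\mu_v=(\phi^t_{a'_n})^{-1}\phi^h_{a_n}\cdots(\phi^t_{a'_1})^{-1}\phi^h_{a_1}
\]
and a morphism $\mu:\cS\to\GL_\alpha$. A unique element of $G'$ makes all factors but the last equal to
$1$, at each vertex. Therefore the action gives an isomorphism of schemes
$G'\times\{\phi=1\}\cong\mu^{-1}(1)$.

Define $F:U\to\GL_\alpha$ by $F(\sigma,u)=\mu(\sigma\cdot u^{-1})$. A tangent vector
$(\dot\lambda,\dot\eta)$ to $\cH$ at $o$ gives the chain maps
$g_a=\dot\lambda_a+\partial\dot\eta_a+\dot\eta_a\partial$, and the derivative of $F(\rho,-)$ in this
direction is $-d^1g$. By lemma \ref{complex} this derivative is surjective.

Now $(\mathrm{pr}_\cS,F):U\to\cS\times\GL_\alpha$ is a morphism between smooth $\cS$-schemes, and its
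restriction to the fiber over $\rho$ is smooth at $o$. So it is smooth at $(\rho,o)$. By base change
the projection $F^{-1}(1)\to\cS$ is smooth there, of the stated relative dimension. Finally, the
automorphism $(\sigma,u)\mapsto(\sigma\cdot u,u)$ of $U$ identifies $U\cap(\mu^{-1}(1)\times\cH)$ with
$F^{-1}(1)$, and it turns $\pi$ into this projection.
\end{proof}

\begin{remark}
The map $\mu$ resembles the multiplicative moment map of Crawley-Boevey and Shaw \cite{CBS}, which is
smooth at bricks up to a determinant condition. In our case $\cS$ is singular. The homotopies provide
a smooth family of deformations on which the same trace computation can be done, and the scalars take
care of the determinant.
\end{remark}

\subsection{Components}
We give the locus $\Mst_\tau\subset\Mst$ of representations of type $\tau$ its reduced structure.

\begin{theorem}\label{components}
Let $Q$ be any dimer and let $\alpha$ be nonconstant.
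\begin{enumerate}
\item Each $\Mst_\tau$ is empty or smooth of pure dimension $e(\tau)$.
\item The schemes $\brick(\alpha)$ and $\Mst$ are generically reduced.
\item The irreducible components of $\Mst$ are the closures of the connected components of the
$\Mst_\tau$ with $\tau$ simple.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to prove the corresponding statements for $\brick(\alpha)$ and its strata
$\brick(\alpha)_\tau$, locally near a point $\rho$. Restrict $\pi$ to an open neighborhood of $(1,\rho,o)$ on
which it is smooth. There the scheme $\pi^{-1}(\cS_\tau)$ is smooth, and it has the same points as
$G'\times\brick(\alpha)_\tau\times\cH$. So $\brick(\alpha)_\tau$ is smooth, of dimension
$\dim\cS_\tau-\dim G$. Subtracting $\dim\GL_\alpha-1$ and using lemma \ref{strata} gives (1).

A smooth map sends the generic points of components to generic points of components, and the source is
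reduced wherever the target is. By theorem \ref{componentsS} each component of $\brick(\alpha)$ is
therefore generically reduced, and its general point has a simple type.

Conversely let $\tau$ be simple and let $Y$ be a connected component of $\brick(\alpha)_\tau$. The generic
point of $G'\times Y\times\cH$ maps to the generic point of $\cS_\tau$, and near that point $\cS$
coincides with $\cS_\tau$. So $Y$ contains a nonempty open subset of $\brick(\alpha)$, and its closure is
a component.
\end{proof}

\begin{remark}
By proposition \ref{dense} and theorem \ref{localmodel}, the general representation in a component is
equivalent to a standard point. So it gives a simple multicurve with a rank one local system. For any
complex structure on the punctured surface $\Sigma$, the theorem of Liu \cite{Liu} realizes these
curves as closed horizontal trajectories of a Jenkins-Strebel differential. Unlike in
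\cite{BocklandtStrebel}, the differential depends on the component.
\end{remark}

\subsection{Irreducibility of the strata}
The next proof adapts Mukai's argument for the connectedness of moduli spaces on a K3 surface
\cite{Mukai}, see also Kaledin-Lehn-Sorger \cite{KLS}. That argument needs a compact component and our
strata are usually not compact, so we extend the complex $C^\bullet$ over a compactification.

\begin{theorem}\label{irreducible}
Let $\alpha$ be nonconstant. If a connected component $Y$ of $\Mst_\tau$ consists of nilpotent
representations, then $Y=\Mst_\tau$.
\end{theorem}
\begin{proof}
To have a universal family we use framed representations, as in Engel-Reineke \cite{ER}. Add a vertex
of dimension $1$ to $Q$, with one arrow to each old vertex. Let $|\alpha|=\sum_v\alpha_v$ and
$n>|\alpha|$. Give the old vertices the weights $n\theta_v+1$ and the new vertex the weight $-|\alpha|$.

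A framed representation is a representation $\rho$ of $\Jac$ with a vector in $\bigoplus_vE_v$. It is
stable if and only if $\rho$ is $\theta$-semistable and the vector lies in no proper subrepresentation
on which $\theta$ vanishes. There are no strictly semistable objects. By King \cite{King} the framed
moduli space carries a universal family $(\rho_y)$, and it is projective over the affine quotient
$\rep(\alpha)/\!\!/\GL_\alpha$. Over $\Mst$ it is a bundle with fibers $\PP^{|\alpha|-1}$.

Let $Y^\circ$ be the preimage of $Y$. It is smooth and irreducible. Its closure is projective, because
all nilpotent representations have the same image in the affine quotient.

Fix $\rho'\in\Mst_\tau$. For $y\in Y^\circ$ the spaces $C^0$ and $C^1$ of the pair $(\rho_y,\rho')$ have
constant dimension. They form subbundles of the bundles of all corner-wise linear maps, and so they
define a section of a product of Grassmann bundles over $Y^\circ$. Let $\bar Y$ be the closure of this
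section in the product of Grassmann bundles over the closure of $Y^\circ$. It is a projective variety
with $Y^\circ$ as a dense open subset, and we obtain a complex of vector bundles
\[
C^0\to C^1\to C^2
\]
on $\bar Y$. By continuity, each fiber $C^0_y$ consists of morphisms of face modules, and each fiber
$C^1_y$ contains all null-homotopic maps.

Let $D=\{y\in\bar Y\mid\rho_y\cong\rho'\}$. Since $Y$ is closed in $\Mst_\tau$, the set $D$ is empty if
$\rho'\notin Y$, and it is the fiber of $Y^\circ$ over $\rho'$ if $\rho'\in Y$. For $y\notin D$ there are no
nonzero morphisms between the semistable $\rho_y$ and the stable $\rho'$ in either direction, as they
have the same dimension vector. By lemma \ref{complex}, $d^1$ is therefore surjective everywhere, and
$d^0$ fails to be injective exactly on $D$. The bundle $K=\ker d^1$ has rank $\rk C^0+e-1$, where
$e=e(\tau)$.

If $e=0$ then $d^0:C^0\to K$ is nowhere injective. So $D=\bar Y$ and $\rho'\in Y$.

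If $e>0$, the locus where $d^0:C^0\to K$ is not injective has expected codimension $e$. When $D$ is
nonempty it has this codimension, by theorem \ref{components}(1). By the Thom-Porteous formula
\cite[Theorem 14.4]{Fulton}, the class
\[
c_e(K-C^0)\cap[\bar Y]=c_e(C^1-C^2-C^0)\cap[\bar Y]
\]
is zero if $D$ is empty, and is represented by a positive cycle with support $D$ otherwise. As $\bar Y$ is
projective, the class is nonzero if and only if $\rho'\in Y$.

On the other hand, up to isomorphism the variety $\bar Y$ and the bundles $C^0,C^1,C^2$ only depend on
the isomorphism classes of the $X'^c$ and the $V'_a$. These are the same for all $\rho'\in\Mst_\tau$; only
the differentials change. So the class does not depend on $\rho'$. It is nonzero for $\rho'\in Y$, and
hence every $\rho'\in\Mst_\tau$ lies in $Y$.
\end{proof}

Together with lemma \ref{nilpotent} and theorem \ref{components} this gives the following.

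\begin{corollary}
Let $Q$ be a consistent dimer on a torus and suppose that $\alpha$ is not central. For every $\theta$
the nonempty strata $\Mst_\tau$ are irreducible. The map $\tau\mapsto\overline{\Mst_\tau}$ is a
bijection from the simple types with $\Mst_\tau\neq\emptyset$ to the irreducible components of $\Mst$.
\end{corollary}

\subsection{Rigid representations}
\begin{lemma}\label{numbercurves}
If $\tau$ is the type of a brick with nonconstant dimension vector, then the number $m$ of curves in
$\gamma(\tau)$ satisfies $1\le m\le e(\tau)+1$.
\end{lemma}
\begin{proof}
If $\alpha_{h(a)}\ne\alpha_{t(a)}$ then $V_a$ is not acyclic, so $m\ge1$. Consider the complex of the brick
with itself. By lemma \ref{complex} its middle cohomology has dimension $e(\tau)$, and $\ker d^1+N$ has
codimension one in $C^1$. So $C^1/(\im d^0+N)$ has dimension at most $e(\tau)+1$. This quotient is the
normal space to an $\Aut X$-orbit in $I$, and by proposition \ref{dense} its dimension is at least $m$.
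\end{proof}

\begin{theorem}\label{rigid}
Let $\rho$ be a $\theta$-stable representation with nonconstant dimension vector and type $\tau$.
\begin{enumerate}
\item $\rho$ is rigid if and only if it is an isolated point of $\Mst$. In that case $\gamma(\tau)$ is a
single simple closed curve.
\item Suppose that $S$ has positive genus and $\rho$ is rigid. If $\rho'$ is a rigid $\theta$-stable
representation, of any nonconstant dimension vector, with the same oriented curve, then
$\rho'\cong\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The tangent space to $\Mst$ at $\rho$ is $\Ext^1(\rho,\rho)$, and by theorem \ref{components} isolated
points are reduced. For an isolated point $\tau$ is simple and $e(\tau)=0$, so lemma \ref{numbercurves}
applies.

(2) The types $\tau$ and $\tau'$ have the same chords, so they only differ in their projective summands.
An indecomposable projective face module has dimension $1$ at each corner. Because $Q$ is connected,
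there is an integer $n$ such that $\alpha-\alpha'=(n,\dots,n)$ and each $X^c$ has $n$ more projective
summands than $X'^c$.

The space of morphisms between any two indecomposable projective modules of a face is one-dimensional.
The same holds for the two-dimensional acyclic complexes to which they restrict. By bilinearity
\[
\chi(\tau,\tau)+\chi(\tau',\tau')-\chi(\tau,\tau')-\chi(\tau',\tau)=n^2(\#Q_2-\#Q_1+\#Q_0)\le0 .
\]
The first two terms are equal to $1$. If $\rho\not\cong\rho'$, there are no nonzero morphisms between them
in either direction. Lemma \ref{complex} then gives $\chi(\tau,\tau')\le0$ and $\chi(\tau',\tau)\le0$, so the
left hand side is at least $2$. This is a contradiction.
\end{proof}

\section{Sheaves on toric Calabi-Yau threefolds}\label{sectionsheaves}

To pass from representations to sheaves we use the following result.

\begin{theorem}[Ishii-Ueda \cite{IU1,IU2}]
Let $Y$ be a projective crepant resolution of a three-dimensional Gorenstein affine toric variety with a
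torus fixed point. There are a consistent dimer on a torus and line bundles $\cL_v$ on $Y$ such that
$R\Gamma(\bigoplus_v\cL_v\otimes-)$ is an equivalence $D^b(\mathrm{coh}\,Y)\to D^b(\mathrm{mod}\,\Jac)$.
\end{theorem}

Faces of length $2$ can be removed without changing $\Jac$, so we may assume there are none.

\begin{corollary}
For such $Y$, the moduli space of simple coherent sheaves with compact support of positive dimension is
generically reduced. In particular this holds for every moduli space of stable sheaves on $Y$ with
compact support of dimension $1$ or $2$.
\end{corollary}
\begin{proof}
Let $\mathcal F$ be such a sheaf and $\cL$ an ample line bundle. For $n\gg0$ the equivalence maps
$\mathcal F\otimes\cL^n$ to a finite-dimensional module $\rho$, which is a brick. Its dimension vector is
$\alpha_v=\chi(\cL_v\otimes\mathcal F\otimes\cL^n)$. The $\cL_v$ generate the Grothendieck group of $Y$. If
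$\alpha$ were constant, $\chi(\mathcal G\otimes\mathcal F\otimes\cL^n)$ would therefore only depend on the rank
of the vector bundle $\mathcal G$. The Hilbert polynomial of $\mathcal F$ would then be constant, which is
not the case.

The equivalence commutes with base change to Artin rings, so it identifies the deformation functors of
$\mathcal F$ and $\rho$. Hence the completed local ring of the moduli space at $\mathcal F$ agrees, up to
smooth parameters, with that of $\brick(\alpha)$ at $\rho$. For schemes of finite type over $\C$, generic
reducedness can be tested on completed local rings. Now apply theorem \ref{components}(2).
\end{proof}

\begin{remark}
So the singularity $\mathrm{Spec}\,\C[\epsilon]/(\epsilon^2)$ does not occur on these spaces, not even up
to smooth factors, and Murphy's law in the sense of \cite{Vakil} fails for them. An isolated stable
sheaf is always rigid, and the Behrend function is $\pm1$ at the general point of each component. This
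does not conflict with the examples in \cite{PT,JKS}, which concern objects without compact support.
\end{remark}

\section{An example}\label{sectionexample}

Consider the dimer of the quotient singularity $\frac15(1,1,3)$. Its vertices are the elements of
$\Z/5\Z$, and it has arrows $\mathsf x_i,\mathsf y_i:i\to i+1$ and $\mathsf z_i:i\to i+3$. The positive
faces are $(\mathsf x_i,\mathsf y_{i+1},\mathsf z_{i+2})$ and the negative faces are
$(\mathsf y_i,\mathsf x_{i+1},\mathsf z_{i+2})$. The mirror has genus $2$ and three punctures. On the
vertices $0,\dots,4$ take
\[
\alpha=(1,1,1,1,0),\qquad\theta=(-3,1,-2,4,0).
\]
The vector $\alpha$ is not central. Write $u_i=(\mathsf x_i,\mathsf y_i)\in\C^2$. A representation
consists of $u_0,u_1,u_2,\mathsf z_0,\mathsf z_2,\mathsf z_3$ such that
\[
u_0\wedge u_1=u_1\wedge u_2=0,\qquad\mathsf z_2u_1=\mathsf z_3u_1=0,\qquad\mathsf z_3u_2=\mathsf z_2u_0 .
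\]
It is stable if and only if none of $(u_0,\mathsf z_0)$, $(u_1,\mathsf z_0)$, $(u_2,\mathsf z_0)$,
$(u_2,\mathsf z_2)$ and $(u_0,\mathsf z_3)$ is zero. Solving the equations we find three components, all of
dimension $2$. They meet along the projective line where $u_1=\mathsf z_2=\mathsf z_3=0$ and
$u_0\wedge u_2=0$.

To describe their types we need two disjoint simple closed curves on the mirror. The curve $\beta$
crosses the arrows $\mathsf z_4,\mathsf y_3,\mathsf x_4,\mathsf z_1,\mathsf y_4,\mathsf x_3$, and the curve
$\delta$ crosses $\mathsf z_2,\mathsf y_1,\mathsf z_3,\mathsf x_1$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
general point&$\gamma(\tau)$&arrows with $n_a=1$&$e(\tau)$\\\hline
$u_1\neq0$&$\beta$&$\mathsf z_2,\mathsf z_3$&$1-4+15-10=2$\\
$\mathsf z_2\mathsf z_3\neq0$&$\beta$&$\mathsf x_1,\mathsf y_1$&$1-4+15-10=2$\\
$u_1=\mathsf z_2=\mathsf z_3=0$&$\beta\sqcup\delta\sqcup\delta^{-1}$&none&$1-4+19-14=2$\\\hline
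\end{tabular}
\end{center}
All three types are simple and the dimensions agree with theorem \ref{components}. The first two rows
show that the numbers $n_a$ are needed to distinguish components that are not points.

The third component is $\PP^1\times\PP^1$, with coordinates $u_0$ and $u_2$. On its open stratum the two
slopes $\mathsf y_0/\mathsf x_0$ and $\mathsf y_2/\mathsf x_2$ record the holonomies of the two copies of
$\delta$. Along the diagonal these holonomies match and the weights are no longer generic. The
antiparallel cycles then contribute to $\cE(\sigma)$, and the two copies can cancel in two ways. These
two ways lead to the other two components.

\end{document}
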